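\documentclass[12pt,fleqn]{article}
\begin{document}
\begin{center}
{\Large How many repeatable measurements determine\\[2mm]
the past of a quantum system?}\\[1cm]
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent{\bf Abstract}\bigskip

One complete ideal measurement fixes the future state of a $d$-level
system. To determine its past state, one needs $d^{1/2^{L-1}}+1$
different sequences of $L$ repeatable measurements. This number is exact
when it is an integer, and is otherwise correct to within an additive
constant. Three fixed sequences of $\log_2\log_2d+O(1)$ ideal
measurements suffice, and that length is optimal. Two never
suffice.\\[10mm]

In his reply [1] to Aharonov and Vaidman [2], Peres maintained that
standard quantum theory treats prediction and retrodiction differently.
He took the formal expression of this difference from Busch and Lahti
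[3]: one complete set of commuting observables settles the future of a
system, whereas its past calls for an informationally complete set, which
cannot be commutative. That statement is qualitative. It does not tell
how many measurements the past requires, if they are of the repeatable
kind that makes prediction certain. The purpose of this Letter is to find
that number.

Consider first a spin-$1\over2$ particle. After a measurement of
$\sigma_x$ its state is known. To find its earlier state we need the
statistics of three different arrangements, and nothing is gained by
measuring the same particle again. For a $d$-level system measured once,
$d+1$ arrangements are needed [4,5], thus five for a pair of spins.
However, a degenerate measurement does not erase all of the past. Let us
measure only the first spin of the pair, along one of three perpendicular
axes. It is now in a known state and can serve as an auxiliary system. We
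next measure the pair in a Bell basis, oriented so that the chosen axis
has the direction $(1,1,1)$. The four results have probabilities
${\rm Tr}\,[\rho'(1+\vec v\cdot\vec\sigma)/4]$, where $\rho'$ is the
state of the second spin conditional on the first outcome, and the unit
vectors $\vec v$ point to the corners of a regular tetrahedron. These
probabilities determine $\rho'$ [6], so that three arrangements suffice.
Both spins are now in a known state and can assist in the measurement of
two more, and so on. We shall see that this doubling is the best that
quantum theory allows.

In general, a measurement is described by completely positive maps
${\cal I}_j$, one for each outcome, whose sum preserves the trace. It is
{\em repeatable\/} if an immediate repetition is certain to give the same
outcome. It is {\em ideal\/} if ${\cal I}_j(\rho)=P_j\rho P_j$, with
mutually orthogonal projectors $P_j$. A {\em sequence\/} of length $L$
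consists of $L$ measurements performed in turn on the same $d$-level
system ($d\geq2$), with no external quantum memory. Each measurement, and
the evolution that precedes it, may depend on the earlier outcomes. I call
the sequence {\em fixed\/} if there is no such dependence and no
evolution. A record $\mu$ of all $L$ outcomes has probability
${\rm Tr}\,(\rho F_\mu)$, where $F_\mu$ is a positive operator and $\rho$
is the initial state. The Bayesian rule of [1], for preparations $\rho_m$
with prior probabilities $p_m$, becomes
\begin{equation}
P(\rho_m|\mu)=p_m\,{\rm Tr}\,(\rho_mF_\mu)\Bigm/
 \sum_n p_n\,{\rm Tr}\,(\rho_nF_\mu).
\end{equation}
A set of sequences {\em determines the past\/} if their statistics
distinguish any two initial states, that is, if their $F_\mu$ span the
$d^2$-dimensional space of all operators. Let $S(d,L)$ be the least
number of sequences of $L$ repeatable measurements that do so, and put
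\begin{equation}
x=d^{1/2^{L-1}}.
\end{equation}
I shall prove the following three statements.\medskip

(A) {\sl For all $d$ and $L$,
\begin{equation}
\lfloor x\rfloor+1\leq S(d,L)\leq\lfloor x\rfloor+4, \label{main}
\end{equation}
and $S(d,L)=x+1$ whenever $x$ is an integer. The upper bounds are achieved
by fixed sequences of ideal measurements that differ only in their first
member.}\medskip

(B) {\sl In every dimension, three such fixed sequences of length
$\lceil\log_2\log_2d\rceil+5$ determine the past. No three sequences of
repeatable measurements do so if $L\leq\log_2\log_2d$. Two sequences of
ideal measurements, however long, with unitary evolution between the
steps, always fail to distinguish some pair of orthogonal pure
states.}\medskip

(C) {\sl For $n\geq2$ spins $(d=2^n)$, there are three fixed sequences of
$\lceil\log_2(n-1)\rceil+2$ ideal measurements, and an unbiased linear
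estimate $\hat\rho$ based on $N$ runs, such that for every $\rho$
\begin{equation}
\langle\,{\rm Tr}\,(\hat\rho-\rho)^2\,\rangle<4.5\,d^2/N. \label{mse}
\end{equation}
For any prescribed length $L$, the same is achieved with fewer than
$4x+1$ fixed sequences of ideal measurements.}\medskip

For example, sixteen spins require exactly 65537, 257, 17, 5 and 3
sequences when $L=1$, 2, 3, 4 and 5. The bound (\ref{mse}) should be
compared with a theorem of Scott [7]: for any single-copy measurement,
repeatable or not, and any unbiased linear estimate, the same error
averaged over the unitary orbit of $\rho$ is at least
$(d^2+d-1-{\rm Tr}\,\rho^2)/N$. The saving in arrangements thus costs only
a constant factor in the number of runs.

The case $L=1$ is the classical result of [4,5]. The closest work on
longer sequences is that of Wang and Ying [8]. They proved that a positive
operator valued measure can be realized by ideal measurements on the
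system alone if and only if its elements commute with a nontrivial
projector. Their protocol spends one step on each rank one constituent,
which here means a length of order $d^2$. The binary tree of Andersson and
Oi [9] uses one auxiliary qubit and a number of adaptive steps logarithmic
in the number of outcomes (see also [10,11]). If one spin of the system
plays the role of that qubit, it yields three sequences with a length of
order $\log d$. Statement (B) reduces this exponentially, dispenses with
adaptation, and shows that no further reduction is possible, apart from an
additive constant. Other sequential methods [12,13] rely on unsharp
measurements, which are not repeatable. The use of an assistant in a known
state, which is the basic step below, goes back to Naimark's theorem and
was applied to state determination in [14].

I begin with the lower bound. Let $D_L$ be the largest dimension that can
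be spanned by the $F_\mu$ of one sequence of length $L$, with $D_0=1$. An
evolution before the first measurement transforms all the $F_\mu$ by the
same linear map and cannot increase this dimension, so we may omit it. Let
$E_j={\cal I}_j^\dagger(1)$ refer to the first measurement. Repeatability
means that ${\rm Tr}\,[E_j\,{\cal I}_j(\rho)]={\rm Tr}\,{\cal I}_j(\rho)$.
Hence ${\cal I}_j(\rho)$ is supported in the eigenspace of $E_j$ with
eigenvalue 1. Let $\Pi_j$ be the projector on that space and $d_j$ its
rank. Since $\sum E_j=1$, these spaces are mutually orthogonal, and
$\sum d_j\leq d$. For a record beginning with $j$ we have
\begin{equation}
F_\mu={\cal I}_j^\dagger(F')={\cal I}_j^\dagger(\Pi_jF'\Pi_j),
\end{equation}
where $F'$ belongs to the sequence of length $L-1$ that follows outcome
$j$. These operators span at most $d_j^2$ dimensions, and also at most
$D_{L-1}$. Therefore
\begin{equation}
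D_L\leq\sum_j\min\,(d_j^2,D_{L-1})\leq\sum_jd_j\sqrt{D_{L-1}}
 \leq d\,\sqrt{D_{L-1}},
\end{equation}
and by induction $D_L\leq d^2/x$. The span of every sequence contains the
unit operator. If $S$ sequences determine the past, it follows that
\begin{equation}
S\,(d^2/x-1)\geq d^2-1>x\,(d^2/x-1).
\end{equation}
Thus $S>x$, which is the left side of (\ref{main}). If
$L\leq\log_2\log_2d$, then $x\geq4$ and three sequences are too few.

Suppose now that there are only two sequences, as in the last part of (B).
The $F_\mu$ of a sequence commute with the projectors of its first
nontrivial measurement, taken in the Heisenberg picture [8]. There are
therefore two projectors $P$ and $P'$, different from 0 and 1, which
commute with all the $F_\mu$ of the first and of the second sequence,
respectively. As is familiar from the theory of two subspaces [15], there
is a two-dimensional subspace, invariant under both projectors, in which
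each has rank one. Indeed, if $P$ and $P'$ commute, they have two joint
eigenvectors whose eigenvalues differ for both, and we take their span. If
they do not commute, $PP'P$ has an eigenvector $\chi$ with an eigenvalue
strictly between 0 and 1, and we take the span of $\chi$ and $P'\chi$. In
this subspace $P$ and $P'$ act as spin projectors along two directions.
Let $\psi_\pm$ be the opposite spin states along an axis perpendicular to
both. Each of the unitary operators $1-2P$ and $1-2P'$ exchanges these
states, up to phases. Hence
$\langle\psi_+|F_\mu|\psi_+\rangle=\langle\psi_-|F_\mu|\psi_-\rangle$ for
every record of either sequence.

I turn to the constructions, in which all sequences are fixed and all
measurements ideal. Let us say that a sequence {\em resolves\/} a subspace
$W$ if its $F_\mu$, compressed to $W$, span all the operators on $W$. Let
$R_l$ be the largest dimension that can be resolved with length $l$, so
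that $R_0=1$. By a unitary rotation of the sequence, any subspace of
dimension at most $R_l$ can be resolved.

We shall need a remark on general position. Suppose that some operators
depend polynomially on the elements of several unitary matrices and on
their conjugates. They fail to span a given space only if certain
determinants all vanish. A product of unitary groups is a connected
analytic manifold, so that a determinant which is nonzero at one point is
nonzero almost everywhere. Consequently, finitely many spanning conditions
that can be met separately can also be met together. In particular,
{\em one\/} sequence of length $l$ resolves all the members of any finite
list of subspaces with dimensions at most $R_l$.

The first step is to show that, for positive integers $a$ and $s$,
\begin{equation}
R_l\geq as\qquad{\rm if}\qquad a^2s\leq d\quad{\rm and}\quad
 s\leq R_{l-1}. \label{step}
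\end{equation}
Choose $a^2$ vectors $\phi_j$ in ${\bf C}^a$ such that the operators
$|\phi_j\rangle\langle\phi_j|$ are linearly independent and sum to 1.
(Start from any $a^2$ linearly independent rank one projectors, and
multiply them on both sides by the inverse square root of their sum.) Then
$J=\sum|j\rangle\langle\phi_j|$ is an isometry from ${\bf C}^a$ into
${\bf C}^{a^2}$. Identify ${\bf C}^{a^2}\otimes{\bf C}^s$ with a subspace
of the system, and let $W$ be the range of $J\otimes1$. It has dimension
$as$. Measure the projectors $|j\rangle\langle j|\otimes1$, together with
the projector on the remaining space. Follow this by a sequence of length
$l-1$ that resolves all the subspaces $|j\rangle\otimes{\bf C}^s$. The
compressions of the resulting $F_\mu$ to $W$ span all operators
$|\phi_j\rangle\langle\phi_j|\otimes X$ with arbitrary $X$. These in turn
span all the operators on ${\bf C}^a\otimes{\bf C}^s$, which proves
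(\ref{step}).

The second step is to show that, for an integer $q\geq2$,
\begin{equation}
q+1\ \mbox{sequences of length $L$ suffice if}\quad qR_{L-1}\geq d.
 \label{first}
\end{equation}
Split the Hilbert space into $s=\lceil d/q\rceil\leq R_{L-1}$ orthogonal
subspaces $H_u$, each of dimension at most $q$. For each
$\alpha=0,\ldots,q$, choose an orthonormal basis $e^\alpha_{uj}$ in every
$H_u$. The first measurement of sequence number $\alpha$ has the
projectors
\begin{equation}
P^\alpha_j=\sum_u|e^\alpha_{uj}\rangle\langle e^\alpha_{uj}|,
\end{equation}
where terms with $j>\dim H_u$ are omitted. Their ranks are at most $s$, so
that a common continuation of length $L-1$ resolves all their ranges. It
remains to choose the bases so that the equations
$P^\alpha_jTP^\alpha_j=0$ imply $T=0$. These equations are
\begin{equation}
\langle e^\alpha_{uj}|T|e^\alpha_{vj}\rangle=0\qquad\mbox{for all
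 $\alpha$, $u$, $v$ and $j\leq\min\,(\dim H_u,\dim H_v)$}. \label{block}
\end{equation}
By the remark on general position, we may use a different choice of bases
for each pair $u,v$. If $u\neq v$, keep the basis of the smaller space
fixed, and shift that of the other one cyclically by $\alpha$ places. Then
(\ref{block}) contains every matrix element of $T$ between the two spaces.
If $u=v$, let $h=\dim H_u$. Use a standard basis for $\alpha=h$, which
gives $T_{kk}=0$. For $\alpha=0,\ldots,h-1$, use the vectors with
components $h^{-1/2}\exp\,(2\pi ijk/h+i\alpha k^2)$, where
$k=0,\ldots,h-1$ (quadratic phases are also used in [4]). A Fourier
transformation of (\ref{block}) with respect to $j$ gives
\begin{equation}
\sum_{k-k'\equiv\Delta\ ({\rm mod}\ h)}T_{kk'}\,e^{-i\alpha(k^2-k'^2)}=0.
\end{equation}
For $0<\Delta<h$, the $h$ integers $(k-k')(k+k')$ in this sum are
distinct, because the first factor is either $\Delta>0$ or $\Delta-h<0$,
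and in each case the second factor is positive and increases with $k$.
Since $\pi$ is irrational, the numbers $e^{-i(k^2-k'^2)}$ are distinct
too. We thus have a nonsingular Vandermonde system, and all the $T_{kk'}$
vanish. This proves (\ref{first}).

If $x$ is an integer, so are the numbers $a_l=d^{1/2^l}$ for $l\leq L-1$.
We have $R_0=d/a_0$. If $R_{l-1}\geq d/a_{l-1}$, then (\ref{step}) with
$a=a_l$ and $s=d/a_l^2$ gives $R_l\geq d/a_l$. Hence $xR_{L-1}\geq d$, and
$x+1$ sequences suffice. This coincides with the lower bound.

For arbitrary $d$, put $y_l=d/R_l$. Taking $s=R_{l-1}$ and
$a=\lfloor\sqrt{y_{l-1}}\rfloor$ in (\ref{step}), we obtain
$y_l\leq y_{l-1}/a$. It follows that, for any integer $Q\geq4$,
\begin{equation}
y_{l-1}\leq Q(Q-2)\qquad{\rm implies}\qquad y_l\leq Q. \label{round}
\end{equation}
Indeed, the hypothesis gives $a\leq Q-2$. If $a=Q-2$ the conclusion is
immediate, and otherwise $y_l<(a+1)^2/a\leq a+3\leq Q$. Now let $Q_0=Q$
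and $Q_{k+1}=Q_k(Q_k-2)$. If $z>1$ is defined by $z+1/z=Q-1$, the solution
of this recursion is $Q_k=z^{2^k}+z^{-2^k}+1$. Since $y_0=d$, repeated use
of (\ref{round}) shows that
\begin{equation}
QR_l\geq d\qquad{\rm whenever}\qquad d\leq z^{2^l}. \label{reach}
\end{equation}
Choose $l=L-1$ and $Q=\lceil x+1/x\rceil+1$. Then $Q\geq4$ and $z\geq x$,
so that (\ref{reach}) applies. By (\ref{first}),
$S(d,L)\leq\lceil x+1/x\rceil+2\leq\lfloor x\rfloor+4$. The proof of (A)
is complete.

To obtain three sequences in every dimension, take $Q=4$ in (\ref{reach}).
Then $z>2$, and for $l=\lceil\log_2\log_2d\rceil$ we have
$R_l\geq s=\lceil d/4\rceil$. Put $r=\lceil d/2\rceil$. We have $r\leq2s$
and $r+s\leq d$ for all $d\geq2$. Let $W$ and $Z$ be orthogonal subspaces
with dimensions $r$ and $s$. Embed $W$ in ${\bf C}^2\otimes Z$, and let
$C_j\!:W\to Z$ be the restrictions of the four maps
$\langle\phi_j|\otimes1$, with the $\phi_j$ chosen as above for $a=2$. The
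operators $C_j^\dagger XC_j$, where $X$ acts on $Z$, span all the
operators on $W$. Put $A_0=0$ and $A_j=C_1+\cdots+C_j$, extended by zero
on the orthogonal complement of $W$. Let $P_j$ be the projector on the
subspace $(1+\epsilon A_j^\dagger)Z$, so that
\begin{equation}
P_j=P_Z+\epsilon\,(A_j+A_j^\dagger)+O(\epsilon^2).
\end{equation}
Perform the four yes-no tests $P_1,\ldots,P_4$ in turn. For $w\in W$, the
answer ``no'' to the first $j-1$ tests leaves the vector
$w-\epsilon A_{j-1}w+O(\epsilon^2)$. The answer ``yes'' to all the
remaining ones therefore gives
\begin{equation}
P_4\cdots P_j\,(1-P_{j-1})\cdots(1-P_1)\,w=\epsilon\,C_jw+O(\epsilon^2).
\end{equation}
Continue with a sequence of length $l$ that resolves $Z$, and denote its
operators by $F'$. For the records just described, the compressions of
$\epsilon^{-2}F_\mu$ to $W$ tend to $C_j^\dagger F'C_j$ as
$\epsilon\to0$. The limits span all the operators on $W$, and so do these
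compressions for small enough $\epsilon>0$. Thus $R_{l+4}\geq d/2$, and
(\ref{first}) with $q=2$ completes the proof of (B).

General position says nothing about statistical errors, and (C) needs an
explicit construction. In dimension $b=2^k$ there are $b+1$ mutually
unbiased bases [5]. Their projectors $\pi_{\beta j}$ satisfy
\begin{equation}
\sum_{\beta,j}{\rm Tr}\,(X\pi_{\beta j})\,(\pi_{\beta j}-1/b)
 =X-({\rm Tr}\,X)/b
\end{equation}
for every $X$. Suppose that basis $\beta$ is used with probability
$w_\beta$, and that we assign to the outcome $j$ the operator
$Y_{\beta j}=1/b+(\pi_{\beta j}-1/b)/w_\beta$. Then
\begin{equation}
\sum_{\beta,j}w_\beta\,{\rm Tr}\,(X\pi_{\beta j})\,Y_{\beta j}=X,\qquad
\langle\,{\rm Tr}\,Y^2\rangle={1\over b}+\Bigl(1-{1\over b}\Bigr)
 \sum_\beta{1\over w_\beta}. \label{dual}
\end{equation}
Note that ${\rm Tr}\,Y_{\beta j}^2$ does not depend on $j$. For equal
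weights, $\langle{\rm Tr}\,Y^2\rangle=b^2+b-1\leq{5\over4}b^2$.

Spins that have already been measured can make the choice of $\beta$ for
us. Let $m\geq2$ spins have just been measured in some basis, and take
$k\leq m-1$ fresh spins. Let $|c\rangle$ be a basis for the $m$ old spins,
unbiased with respect to the preceding one. Label its vectors with
$\beta(c)$, so that $b-1$ of the labels each occur with frequency $1/b$,
and the other two with frequency $1/(2b)$. This is possible because $2b$
divides $2^m$. The next measurement has the projectors
$|c\rangle\langle c|\otimes\pi_{\beta(c),j}$. It is a fixed measurement in
a basis of $m+k$ spins. Whatever the initial state and the earlier
outcomes, $c$ is uniformly distributed, so that the frequencies of the
labels are the weights $w_\beta$. By (\ref{dual}),
\begin{equation}
\langle\,{\rm Tr}\,Y^2\rangle=b^2g(b),\qquad g(b)=1+2/b-3/b^2+1/b^3.
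\end{equation}
We take $k=\min\,(m-1,n-m)$, so that $m-1$ doubles at each step until the
spins are exhausted.

There are two ways to start. One is the procedure for a pair of spins
described at the beginning, with the axis chosen at random. For each of
these spins we take $Y=(1+3\vec v\cdot\vec\sigma)/2$, where $\vec v$ is
the direction obtained. This gives the same reconstruction identity as in
(\ref{dual}), with ${\rm Tr}\,Y^2=5$. There are then three sequences, and
$L$ steps cover $2^{L-2}+1$ spins. The other way is to measure first
$m_1=\lceil(n-1)/2^{L-1}\rceil+1$ spins, in one of their unbiased bases
chosen at random. There are then $2^{m_1}+1<4x+1$ sequences, and $L$ steps
cover all $n$ spins.

In either case, the estimate from one run is the tensor product of the
operators $Y$ of the successive groups of spins. Summing over the last
outcome, then over the preceding one, and so on, we see from (\ref{dual})
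that its mean is $\rho$. The trace of its square is the product of the
traces ${\rm Tr}\,Y^2$. These are independent random variables, because
the labels $\beta$ are. The initial groups contribute at most $(5/4)^2$ to
the mean of this product divided by $d^2$. The later groups, except the
last one, have successive dimensions of at least $2,4,16,256,\ldots\,$,
and $g$ decreases on the powers of 2. The last group contributes at most
$g(2)=11/8$. The mean is therefore at most
\begin{equation}
(5/4)^2\,(11/8)\,[\,g(2)\,g(4)\,g(16)\,g(256)\cdots]\,d^2<4.5\,d^2,
\end{equation}
since the product in brackets is less than 2.05. Averaging over $N$
independent runs gives (\ref{mse}), and proves (C).

When $x$ is not an integer, these arguments leave a gap of at most three
in $S(d,L)$, which I have not closed. This does not affect the comparison
between the two directions of time. The last measurement of each sequence
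can be refined to a complete one without reducing the span of the $F_\mu$,
and that measurement alone then settles the future. The past requires more
than $x$ different sequences, and this cost is due entirely to
repeatability: without it, a single measurement with $d^2$ outcomes would
be enough. The property that makes the prediction in [1] certain is thus
the one that limits retrodiction. No assumption about unperformed
experiments enters this conclusion, which concerns only the frequencies of
recorded results.

\begin{enumerate}
\item A. Peres, Physics Letters A 203 (1995) 150.
\item Y. Aharonov and L. Vaidman, arXiv:quant-ph/9501002.
\item P. Busch and P. J. Lahti, Found.\ Phys.\ 19 (1989) 633.
\item I. D. Ivanovi\'c, J. Phys.\ A 14 (1981) 3241.
\item W. K. Wootters and B. D. Fields, Ann.\ Phys.\ 191 (1989) 363.
\item J. \v{R}eh\'a\v{c}ek, B.-G. Englert and D. Kaszlikowski, Phys.\
Rev.\ A 70 (2004) 052321.
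\item A. J. Scott, J. Phys.\ A 39 (2006) 13507.
\item G. Wang and M. Ying, arXiv:quant-ph/0608235.
\item E. Andersson and D. K. L. Oi, Phys.\ Rev.\ A 77 (2008) 052104.
\item P. Ivashkov et al., PRX Quantum 5 (2024) 030315.
\item S. Sau and M. Sedl\'ak, arXiv:2512.14588.
\item A. Kalev and P. A. Mello, arXiv:1204.6094.
\item V. A. Zhuravlev and S. N. Filippov, arXiv:2004.00966.
\item A. E. Allahverdyan, R. Balian and Th.\ M. Nieuwenhuizen, Phys.\
Rev.\ Lett.\ 92 (2004) 120402.
\item P. R. Halmos, Trans.\ Amer.\ Math.\ Soc.\ 144 (1969) 381.
\end{enumerate}

\end{document}
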